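\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm F}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tr}{tr}

\title{Local Optimality for Dense High-Dimensional\\ Covariance Alternatives without Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Gaussian data with $p/n\to\gamma$, Hansen, Ploberger and Tong showed that
the corrected Frobenius test of $\Sigma=I_p$ attains the power envelope
against a Gaussian Orthogonal Ensemble mixture of dense alternatives. We
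determine the envelope when the innovations are i.i.d.\ with an arbitrary
standardized law $F$ that has a finite fourth moment. No density is assumed.
For known $F$, either the hypotheses separate, or the mixture log likelihood
reduces to a score version of the Frobenius statistic plus an entrywise
statistic. For unknown $F$, the entrywise information is lost, and the
Gaussian local shift is multiplied by $(1+J)/2$, where $J\in[1,\infty]$ is
the Fisher information of $F$. The Frobenius test is therefore optimal if and
only if $F$ is Gaussian. One permutation test, valid in finite samples,
attains the unknown-law envelope for every $F$ and every strength, and it is
asymptotically minimax over entrywise dense mixing matrices. This envelope is
false under any moment condition of order less than four.
\end{abstract}

\section{Introduction}

Whether a covariance matrix equals the identity is one of the oldest
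questions of multivariate analysis. When the dimension $p$ is comparable to
the sample size $n$, the standard procedures use the Frobenius distance
between the sample covariance and the identity. They descend from
\citet{John} and \citet{Nagao}, and were adapted to large $p$ by
\citet{LW} and \citet{CZZ}. For Gaussian data, \citet{CM} proved that a
Frobenius U-statistic has the minimax separation rate, and
\citet{OMH13,OMH14} found the power envelope against finitely many spikes.

\citet{HPT}, hereafter HPT, identified a dense experiment in which the
Frobenius test is exactly optimal. Let $H$ be a Gaussian Orthogonal Ensemble
(GOE) matrix, fix $\omega>0$, and put
\begin{equation}\label{eq:path}
\Sigma^{-1}=I_p+A+A^2,\qquad A=\omega H/n .
\end{equation}
Their Theorem~1 states that, for Gaussian observations, the log likelihood
ratio of the mixture over $H$ is asymptotically affine in the corrected
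Frobenius statistic. The resulting level-$\alpha$ envelope is
$1-\Phi(z_{1-\alpha}-\omega^2\gamma/2)$. They also calibrate the test under
non-Gaussian nulls with $4+\eta$ moments, but note that this gives no
optimality outside the Gaussian model. We ask \emph{what the envelope is for
non-Gaussian data, and whether it can be attained without knowing the
distribution.}

We keep the prior (\ref{eq:path}) and let the observations be
$\Sigma^{1/2}Z_t$, where the entries of $Z_t$ are i.i.d.\ with law $F$. Both
questions are answered for every standardized $F$ with a finite fourth
moment, including asymmetric, bounded and discrete laws.

Our first result describes the mixture likelihood. It involves the Fisher
information $J$ of $F$ and a second information number $K$, which measures
how fast $F$ moves under the Ornstein--Uhlenbeck flow. If both are finite,
the experiment converges to a Gaussian shift of size
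\[
\frac{\omega^2\gamma}{2}\Big\{\Big(\frac{1+J}{2}\Big)^2+\frac{\gamma K}{16}\Big\}^{1/2}.
\]
Otherwise the hypotheses separate at every strength. The Gaussian law has
$J=1$ and $K=0$, which gives the theorem of HPT. For every other law the
Frobenius test falls strictly below the envelope.

Our second result concerns unknown $F$. The envelope is then
$1-\Phi\{z_{1-\alpha}-\omega^2\gamma(1+J)/4\}$, read as one if $J=\infty$.
We construct a single test that attains it for all $F$ and $\omega$. Its
level is valid in finite samples, even if the coordinates have different
distributions. It matches the Frobenius test at the Gaussian law and beats it
at every other law, a comparison of the kind found by \citet{CS} for rank
tests.

Our third result shows that the moment order cannot be lowered. For every
$r<4$ there is a law with finite $r$th moment and finite Fisher information
for which the dense mixture is detected consistently.

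The closest non-Gaussian results concern fixed dimension or fixed rank. For
fixed $p$, products of a score and a coordinate are the classical scores for
linear mixing alternatives \citep{Konijn,IP,OPT}. Entrywise score
transformations improve spike detection in Wigner matrices \citep{PWBM} and
in rank-one covariance models \citep{JCL}. For additive rank-one models,
\citet{CHLa,CHLb} study the limiting likelihood ratio, and \citet{CHLb} attain its power by
adding an entrywise statistic to a spectral one, assuming a smooth symmetric
density with all moments. Our known-law expansion has an analogous two-part
form. Here the perturbation is multiplicative and has full rank, and $F$ need
not be smooth or known.

HPT evaluate the mixture likelihood by Gaussian integration, which is not
available here. We instead interpolate between the mixture and a product law
and derive a differential inequality for the power of an arbitrary test. The
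idea is in the spirit of semigroup proofs of Gaussian isoperimetry \citep{BL}
and of the group privacy bound of \citet{DRS}.

Section~\ref{sec:setup} defines the experiment and the statistics.
Section~\ref{sec:lik} gives the likelihood expansions, and
Section~\ref{sec:feas} the feasible test. Section~\ref{sec:scope} treats the
moment condition and other limits of the theory, and Section~\ref{sec:disc}
concludes. Complete proofs are in Appendices A--E.

\section{Dense alternatives and the score statistic}\label{sec:setup}

The data form a $p\times n$ matrix $X=MZ$, whose columns have covariance
$\Sigma=MM^\top$. The entries $Z_{it}$ are i.i.d.\ with law $F$. We write
$P_n^F$ for the law of $Z$, and $\E_F\phi=\int\phi\,dF$.

\begin{assumption}[Proportional asymptotics]\label{a:1}
$\gamma_n=p/n\to\gamma\in(0,\infty)$.
\end{assumption}

\begin{assumption}[Innovations]\label{a:2}
$F$ has mean zero, variance one and a finite fourth moment.
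\end{assumption}

\subsection{The GOE mixture}

The symmetric matrix $H$ is independent of $Z$. Its upper-triangular entries
are independent, $N(0,1)$ off the diagonal and $N(0,2)$ on it. The symmetric
square root of the covariance in (\ref{eq:path}) is $m(A)$, where
\[
m(x)=(1+x+x^2)^{-1/2}=1-x/2-x^2/8+O(x^3).
\]
Let $G_n=G_n^F(\omega)$ be the law of $X=m(A)Z$, averaged over $H$. For
Gaussian $F$ this is the mixture of HPT. Throughout, $\omega>0$ and
$\alpha\in(0,1)$ are fixed, and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

\subsection{Two information numbers}

Let $L\phi=\phi''-x\phi'$ be the Ornstein--Uhlenbeck generator. With suprema
over $\phi\in C_c^\infty(\mathbb R)$, define
\[
J=\sup_\phi\E_F(2\phi'-\phi^2),\qquad K=\sup_\phi\E_F(2L\phi-\phi^2).
\]
If $J<\infty$, the Riesz theorem gives $\psi\in L^2(F)$ with
$\E_F\phi'=\E_F\psi\phi$ and $J=\E_F\psi^2$. Then $F$ has an absolutely
continuous density $f$ and $\psi=-f'/f$ \citep{Huber}. By a cutoff argument,
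the identity holds for all smooth $\phi$ with bounded derivative. Hence
$\E_F\psi=0$ and $\E_F x\psi=1$. It follows that $J\ge1$, with equality only
for the Gaussian law.

Likewise, if $K<\infty$ there is a centered $\lambda\in L^2(F)$ with
$K=\E_F\lambda^2$ and $\E_FL\phi=\E_F\lambda\phi$ for bounded smooth $\phi$
with bounded derivatives. For a smooth density,
$\lambda=\{f''+(xf)'\}/f$. This vanishes for the Gaussian law.

For independent $Z_0\sim F$ and $N\sim N(0,1)$, let $F_\epsilon$ be the law of
\begin{equation}\label{eq:OU}
Y=e^{-\epsilon}Z_0+bN,\qquad b=(1-e^{-2\epsilon})^{1/2}.
\end{equation}
It satisfies Assumption~\ref{a:2}. For $\epsilon>0$ it has a smooth positive
density $f_\epsilon$, with score $\psi_\epsilon=-f_\epsilon'/f_\epsilon$.

\subsection{The score statistic}

For a pair of functions $\phi=(\phi_1,\phi_2)$, put
$k(x,y)=\phi_1(x)\phi_2(y)+\phi_2(x)\phi_1(y)$ and
\[
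S_n(\phi;X)=\frac1{np}\sum_{i<j}\sum_{s<t}k(X_{is},X_{js})\,k(X_{it},X_{jt}).
\]
Let $\id(x)=x$. Up to a factor tending to one,
$T_n^{\mathrm{Fr}}=S_n(\id,\id;X)/2$ is the known-scale corrected Frobenius
statistic of HPT. The likelihood selects instead
\[
U_n=\frac{\gamma_n}4S_n(\psi,\id;X),\qquad
W_n=\frac{\gamma_n}{8n}\sum_{i,t}\lambda(X_{it}).
\]
Their limiting null variances are
$\tau_U^2=\gamma^2(1+J)^2/16$ and $\tau_W^2=\gamma^3K/64$. We put
$\tau^2=\tau_U^2+\tau_W^2$.

\section{Mixture likelihood and local optimality}\label{sec:lik}

When $F$ has a density, let $g_n(\omega)$ be the ratio of the Lebesgue
densities of $G_n$ and $P_n^F$.

\begin{theorem}[Mixture likelihood for a known innovation law]\label{t:known}
Suppose Assumptions \ref{a:1} and \ref{a:2} hold.
\begin{enumerate}
\item[(i)] If $J+K<\infty$, then under $P_n^F$
\[
\log g_n(\omega)=\omega^2(U_n+W_n)-\tfrac12\omega^4\tau^2+o_P(1),
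\]
and $(U_n,W_n)$ converges to independent $N(0,\tau_U^2)$ and $N(0,\tau_W^2)$
variables. The laws $G_n$ and $P_n^F$ are mutually contiguous. The test
$1\{U_n+W_n>\tau z_{1-\alpha}\}$ is asymptotically equivalent to the
level-$\alpha$ Neyman--Pearson test, and its limiting power is
$1-\Phi(z_{1-\alpha}-\omega^2\tau)$.
\item[(ii)] If $J+K=\infty$, then $\|G_n-P_n^F\|_{\mathrm{TV}}\to1$.
\item[(iii)] For every $F$, the test $1\{T_n^{\mathrm{Fr}}>z_{1-\alpha}\}$ has
limiting size $\alpha$ and limiting power
$1-\Phi(z_{1-\alpha}-\omega^2\gamma/2)$. It attains the envelope if and only
if $F$ is Gaussian.
\end{enumerate}
\end{theorem}

The statistic in (i) does not depend on $\omega$. Thus the likelihood ratios
at finitely many strengths converge jointly to those of a Gaussian shift with
parameter $\omega^2$.

\subsection{The smoothed null}

The statistic $W_n$ has a simple origin. Multiplication by $m(A)$ adds to each
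entry a small combination of the other entries in its column. This acts like
Gaussian noise of variance $2\epsilon_n$, where
\[
\epsilon_n=\frac{\omega^2\gamma_n}{8n}.
\]
The marginal law therefore moves by a step of order $1/n$, which $np$ entries
are just able to detect. A Gaussian marginal does not move. The next theorem
removes this effect by comparing $G_n$ with the product law
$P_n^*=P_n^{F_{\epsilon_n}}$. It needs no condition on $K$. Put
\[
\sigma=\frac{\omega^2\gamma(1+J)}4,\qquad
U_n^*=\frac{\gamma_n}4S_n(\psi_{\epsilon_n},\id;X).
\]

\begin{theorem}[Mixture likelihood at the smoothed null]\label{t:smooth}
Suppose Assumptions \ref{a:1} and \ref{a:2} hold and $J<\infty$. Under $P_n^*$,
\[
\log\frac{dG_n}{dP_n^*}=\omega^2U_n^*-\frac{\sigma^2}2+o_P(1),
\qquad \omega^2U_n^*\Rightarrow N(0,\sigma^2).
\]
In particular, $G_n$ and $P_n^*$ are mutually contiguous.
\end{theorem}

\subsection{Likelihood reduction by interpolation}

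The main step is a bound on the power of all tests.

\begin{proposition}\label{p:upper}
Under the conditions of Theorem~\ref{t:smooth}, uniformly over tests
$0\le\Psi\le1$,
\[
\E_{G_n}\Psi\le\Phi\{\Phi^{-1}(\E_{P_n^*}\Psi)+\sigma\}+o(1).
\]
\end{proposition}

We outline the argument for Theorem~\ref{t:smooth}. Details are in Appendices
B--D.

\emph{Step 1: trade mixing for smoothing.}
We join $G_n$ to $P_n^*$ by turning off the matrix $A$ while smoothing the
entries of $Z$. Let $\beta(r)$ be the rejection probability of $\Psi$ along
this path. Integration by parts expresses $-\beta'(r)$ as the expectation of
the test times an explicit statistic of i.i.d.\ entries.

\emph{Step 2: identify the derivative.}
The smoothing rate cancels the one-entry terms of that statistic. What is
left is asymptotically $N(0,\sigma^2)$. The Neyman--Pearson argument then
bounds the speed of $\Phi^{-1}\{\beta(r)\}$ by $\sigma$, which proves
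Proposition~\ref{p:upper}.

\emph{Step 3: attain the bound.}
A direct calculation shows that a bounded version of $U_n^*$ attains the bound
at every level. Its upper level sets must then agree asymptotically with
those of the likelihood ratio, and the expansion follows.

\section{A feasible test and its local power}\label{sec:feas}

If $F$ is unknown, a test must hold its level at nearby laws as well. We
require only that
\begin{equation}\label{eq:level}
\limsup_n\ \sup_{\epsilon\ge0}\ \E_{P_n^{F_\epsilon}}\Psi_n\le\alpha .
\end{equation}
This holds for any test whose level is asymptotically uniform over
standardized laws with bounded fourth moments.

\subsection{Construction of the test}

We combine sample splitting, as in \citet{Bickel}, with the score estimator of
\citet{Cox} and \citet{Hyv}. Enumerate as $\chi_1,\chi_2,\ldots$ the
functions $\cos(qx)/(1+q^4)$ and $\sin(qx)/(1+q^4)$ for rational $q\ge0$. Put
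$d=\lceil\log n\rceil$ and $n_0=\lceil\sqrt n\rceil$. Let $\hat\E$ denote the
average over all entries of the first $n_0$ columns. With
$\chi_a=\sum_{l\le d}a_l\chi_l$, define
\[
\hat a=\arg\max_{a\in\mathbb R^d}\big\{\hat\E(2\chi_a'-\chi_a^2)-\|a\|^2/d\big\},
\]
which is a ridge regression, and set
\[
\hat\phi_1=\chi_{\hat a}-\hat\E\chi_{\hat a},\qquad
\hat\phi_2(x)=d\sin(x/d)-\hat\E\{d\sin(\cdot/d)\}.
\]
Let $\bar X$ consist of the other $n-n_0$ columns. For any matrix, a
superscript $\pi$ means that the entries within each row are permuted,
uniformly at random and independently across rows. The test is
\[
\Psi_n^*=1\Big[\,\mathbb P\big\{S_{n-n_0}(\hat\phi;\bar X^\pi)\ge
S_{n-n_0}(\hat\phi;\bar X)\,\big|\,X\big\}\le\alpha\Big].
\]
It does not use $F$, $\omega$ or $\gamma$.

\subsection{The envelope for an unknown law}

The power of $\Psi_n^*$ can be computed at each entrywise dense mixing matrix,
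symmetric or not. Define
\begin{gather*}
\mathcal M_n=\Big\{M:\ \max_{i,j}|(M-I_p)_{ij}|\le\frac{\log n}n,\quad
\|M-I_p\|_\op\le n^{-1/4}\Big\},\\
\mathcal M_n(\delta)=\{M\in\mathcal M_n:\|MM^\top-I_p\|_\Fr\ge\delta\},\qquad
\beta_F(\delta)=1-\Phi\Big\{z_{1-\alpha}-\frac{(1+J)\delta^2}{4\gamma}\Big\},
\end{gather*}
with $\beta_F(\delta)=1$ when $J=\infty$ and $\delta>0$.

\begin{theorem}[Adaptive attainment of the envelope]\label{t:adapt}
\leavevmode
\begin{enumerate}
\item[(i)] If the rows of $X$ are independent and each row is exchangeable,
then $\E\Psi_n^*\le\alpha$ for every $n$ and $p$.
\item[(ii)] Under Assumptions \ref{a:1} and \ref{a:2}, for every $\delta>0$,
\[
\sup_{M\in\mathcal M_n(\delta)}
\big|\E\Psi_n^*(MZ)-\beta_F(\|MM^\top-I_p\|_\Fr)\big|\to0 .
\]
\item[(iii)] Under the same assumptions, every sequence of tests satisfying
(\ref{eq:level}) has
\[
\limsup_n\E_{G_n}\Psi_n\le\beta_F(\omega\gamma)=\lim_n\E_{G_n}\Psi_n^* .
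\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:minimax}
Under Assumptions \ref{a:1} and \ref{a:2}, for $\delta>0$, every sequence
satisfying (\ref{eq:level}) has
\[
\limsup_n\inf_{M\in\mathcal M_n(\delta)}\E\Psi_n(MZ)\le\beta_F(\delta)
=\lim_n\inf_{M\in\mathcal M_n(\delta)}\E\Psi_n^*(MZ).
\]
\end{corollary}

For illustration, take $\gamma=1$, $\omega=2$ and $\alpha=0.05$. The limiting
Frobenius power is $0.639$ for every $F$. The limiting power of $\Psi_n^*$ is
$0.639$ for Gaussian innovations, $0.727$ for standardized $t_5$ innovations
($J=5/4$), and $0.912$ for Laplace innovations ($J=2$). It is one for
standardized $\chi^2_4$ innovations and for all discrete laws, since these
have $J=\infty$.

\section{Scope of the theory}\label{sec:scope}

The moment order in Assumption~\ref{a:2} is the smallest possible in
Theorems \ref{t:smooth} and \ref{t:adapt}(iii).

\begin{proposition}\label{p:sharp}
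Suppose Assumption~\ref{a:1} holds and let $r<4$. There is a standardized law
$F$ with $\E_F|x|^r<\infty$ and $J<\infty$, and a sequence of tests whose size
tends to zero uniformly over all i.i.d.\ laws, whose power against
$G_n^F(\omega)$ tends to one for every $\omega>0$.
\end{proposition}

With heavier tails, one large innovation adds unusually strong noise to its
whole column. That noise can be detected near an endpoint of the support.

The optimality results require a common innovation law and the proportional
regime. Heterogeneous coordinates are covered only by the level statement in
Theorem~\ref{t:adapt}(i). For non-Gaussian data, $\Sigma$ does not determine
the law of $X$, and Theorems \ref{t:known} and \ref{t:smooth} use its symmetric
root. Corollary~\ref{c:minimax} shows that this choice is least favorable
within $\mathcal M_n(\delta)$. We make no minimax claim over all matrices at a
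given Frobenius distance. Finally, the power statements are limits at a fixed
$F$, and no rate of convergence is claimed.

\section{Discussion}\label{sec:disc}

Against the dense mixture, the Frobenius test has the same limiting power for
every innovation law, while the envelope depends on the law and is lowest at
the Gaussian. The gap has two parts. One comes from replacing sample
covariances by symmetrized score covariances, and it can be recovered in full
without knowing $F$. The other comes from a small change in the marginal law.
It is available only when $F$ is known, because the changed marginal is itself
a null distribution.

\appendix
\numberwithin{equation}{section}

\section{Smoothing estimates and null limits}

Assumptions \ref{a:1} and \ref{a:2} are in force in Appendices A--D. Constants
$C$ may depend on $F$, $\omega$ and $\gamma$, and $\|\cdot\|_r$ is an $L^r$
norm. For $0\le\mu,\nu\le2$ put $e_{\mu\nu}=(x^\nu f_\epsilon)^{(\mu)}/f_\epsilon$.
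Norms of these functions are taken under $F_\epsilon$, and $Y$ and $b$ are as
in (\ref{eq:OU}).

\begin{lemma}\label{l:smooth}
Let $J<\infty$. As $\epsilon\downarrow0$:
\begin{enumerate}
\item[(a)] $\psi_\epsilon(Y)\to\psi(Z_0)$ in $L^2$;
\item[(b)] $\|e_{20}\|_2+\|e_{11}\|_2^2+\|e_{12}\|_2+\|e_{22}\|_1=o(b^{-1})$,
$\|e_{21}\|_2=o(b^{-3/2})$, and $\|e_{22}\|_2=o(b^{-2})$;
\item[(c)] if also $K<\infty$, then
$\|\sqrt{f_\epsilon}-\sqrt f-\frac\epsilon2\lambda\sqrt f\|_{L^2(dx)}=o(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating by parts in $Z_0$ or in $N$ gives
\begin{align*}
\psi_\epsilon(Y)&=e^\epsilon\E\{\psi(Z_0)\mid Y\}=b^{-1}\E(N\mid Y),\\
e_{20}(Y)&=e^\epsilon b^{-1}\E\{N\psi(Z_0)\mid Y\}=b^{-2}\E(N^2-1\mid Y).
\end{align*}
For $\phi\in C_c^\infty$ we have
\begin{align*}
\|\E\{\psi(Z_0)\mid Y\}-\psi(Z_0)\|_2&\le\|\psi(Z_0)-\phi(Y)\|_2,\\
\|\E\{N\psi(Z_0)\mid Y\}\|_2&\le\|N\{\psi(Z_0)-\phi(Y)\}\|_2
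+b\|\phi\|_\infty\|\psi_\epsilon\|_2 .
\end{align*}
Both right sides tend to $\|\psi-\phi\|_{L^2(F)}$, which can be made
arbitrarily small. This proves (a) and $\|e_{20}\|_2=o(b^{-1})$.

Let $w$ be $b\psi_\epsilon$ or $b^2e_{20}$. Then $\|w\|_2\to0$, and $w(Y)$ is
the conditional expectation of a variable bounded by $1+N^2$. Hence, for
every $R$,
\[
\|x^2w\|_2\le R^2\|w\|_2+\|Y^2(1+N^2)1\{|Y|>R\}\|_2 .
\]
Since $|Y|\le|Z_0|+|N|$ and $\E Z_0^4<\infty$, the last term is uniformly small
for large $R$. So $\|x^2\psi_\epsilon\|_2=o(b^{-1})$ and
$\|x^2e_{20}\|_2=o(b^{-2})$. By Cauchy--Schwarz,
$\|x\psi_\epsilon\|_2^2=o(b^{-1})$, $\|xe_{20}\|_2^2=o(b^{-3})$ and
$\|x^2e_{20}\|_1=o(b^{-1})$. Part (b) now follows from
\[
e_{11}=1-x\psi_\epsilon,\quad e_{12}=2x-x^2\psi_\epsilon,\quad
e_{21}=xe_{20}-2\psi_\epsilon,\quad e_{22}=x^2e_{20}-4x\psi_\epsilon+2 .
\]

For (c), write $\partial_\epsilon f_\epsilon=\lambda_\epsilon f_\epsilon$.
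Because $L$ commutes with its semigroup,
$\E L\phi(Y)=\E\lambda(Z_0)\phi(Y)$. Thus
$\lambda_\epsilon(Y)=\E\{\lambda(Z_0)\mid Y\}$. With $L^2(dx)$ norms where no
subscript is shown,
\[
\|\lambda_\epsilon\sqrt{f_\epsilon}-\lambda\sqrt f\|\le
\|\lambda(Z_0)-\phi(Y)\|_2+\|\phi\|_\infty\|\sqrt{f_\epsilon}-\sqrt f\|
+\|\phi-\lambda\|_{L^2(F)} .
\]
As $f_\epsilon\to f$ in $L^1(dx)$, the left side tends to zero. Integrate
$\partial_\epsilon\sqrt{f_\epsilon}=\frac12\lambda_\epsilon\sqrt{f_\epsilon}$
from zero.
\end{proof}

For a pair $\phi$ that is centered under $F$, put
$V(\phi)=\E_F\phi_1^2\,\E_F\phi_2^2+(\E_F\phi_1\phi_2)^2$. Then
$\E k(Z_{11},Z_{21})^2=2V$. In particular $V(\psi,\id)=1+J$ and $V(\id,\id)=2$.

\begin{lemma}\label{l:null}
\leavevmode
\begin{enumerate}
\item[(a)] If $\phi$ is centered under $F$, then $\E S_n(\phi;Z)^2\le V^2$.
Let $(Z_{it},Y_{it})$ be i.i.d.\ pairs, and let $\phi_l(Z_{11})$ and
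$\tilde\phi_l(Y_{11})$ be centered with $L^2$ norms at most $R$. Then
\[
\|S_n(\phi;Z)-S_n(\tilde\phi;Y)\|_2\le16R^3\max_l\|\phi_l(Z_{11})-\tilde\phi_l(Y_{11})\|_2 .
\]
\item[(b)] For fixed centered $\phi_1,\phi_2\in L^2(F)$, the statistics
$S_n(\phi;Z)$ and $S_n(\phi;Z^\pi)$ converge jointly to independent
$N(0,V^2)$ variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Products of centered functions over different sets of four entries are
orthogonal. This gives the second moment bound. The continuity bound follows
by expanding the two kernels and replacing one factor at a time.

By (a), it suffices to prove (b) for bounded $\phi$ with $V>0$. We use
Theorem~1 of \citet{Hall}. Let $\xi_1,\ldots,\xi_p$ be i.i.d., and let $h$ be a
symmetric kernel with $\E\{h(\xi_1,\xi_2)\mid\xi_1\}=0$ and integral operator
$\mathcal H$. If $(\tr\mathcal H^4+p^{-1}\E h^4)/(\E h^2)^2\to0$, then
$\sum_{i<j}h(\xi_i,\xi_j)$ is asymptotically normal with mean zero and
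variance $p^2\E h^2/2$.

For rows $x,y$ put
\begin{equation}\label{eq:w}
w(x,y)=\sum_{s<t}k(x_s,y_s)k(x_t,y_t)
=\tfrac12\Big\{\sum_sk(x_s,y_s)\Big\}^2-\tfrac12\sum_sk(x_s,y_s)^2 .
\end{equation}
Then $\E w^2=4V^2\binom n2$ and $\E w^4=O(n^4)$. The operator of $w$ is an
orthogonal sum of $\binom n2$ copies of the tensor square of the operator of
$k$. The trace of its fourth power is therefore $O(n^2)$.

Let $\xi_i$ consist of row $i$ and its permutation $\pi_i$, and let $w^\pi$ be
$w$ evaluated at the permuted rows. For $h=c_1w+c_2w^\pi$, the triangle
inequalities in $L^4$ and in the Schatten 4-norm give $\E h^4=O(n^4)$ and
$\tr\mathcal H^4=O(n^2)$. The term $(s,t)$ of $w^\pi$ is orthogonal to $w$
unless $\pi_1\{s,t\}=\pi_2\{s,t\}$, which has probability $1/\binom n2$. So
$\E ww^\pi=O(1)$. Hall's theorem and the Cram\'er--Wold device finish the
proof.
\end{proof}

\section{Proof of Proposition \ref{p:upper}}

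By approximation in $L^1(G_n+P_n^*)$, we may take $\Psi\in C_c^\infty$. None of
the error bounds below depends on $\Psi$. Put $v=\omega^2/n^2$, so that
$\epsilon_n=pv/8$.

\emph{Step 1: matrix derivatives.}
The Fourier transform of $m$ has modulus proportional to the Bessel function
$K_0(\sqrt3|u|/2)$. Hence $m(x)=\int e^{iux}\nu(du)$ with
$\int(1+|u|^3)|\nu|(du)<\infty$. Duhamel's formula for $e^{iuB}$ gives, for
symmetric matrices and $j\le3$,
\begin{equation}\label{eq:der}
\|m^{(j)}(B)[E_1,\ldots,E_j]\|\le C\|E_1\|\prod_{i>1}\|E_i\|_\op
\end{equation}
in both the operator and the Frobenius norm. Also
$\|m(B)^{-1}-I_p\|_\op\le\|B\|_\op$, because $1/m$ is 1-Lipschitz. Since
$m'(0)[E]=-E/2$ and $m''(0)[E,E]=-E^2/4$, we obtain
\begin{equation}\label{eq:der2}
\begin{aligned}
\|m(B)^{-1}m'(B)[E]+E/2\|_\Fr&\le C\|B\|_\op\|E\|_\Fr,\\
\|m(B)^{-1}m''(B)[E,E]+E^2/4\|_\op&\le C\|B\|_\op\|E\|_\op^2 .
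\end{aligned}
\end{equation}

\emph{Step 2: the interpolation.}
For $r\in[0,1]$, let $A_r$ and $H_r$ be symmetric matrices with independent
centered Gaussian upper-triangular entries. The variances of $A_r$ are
$v(1-r)$ off the diagonal and $2v(1-r^2)$ on it. Those of $H_r$ are $1$ and
$4r$. The different schedule on the diagonal is needed in Step 3(c). Let $Y_r$
have i.i.d.\ entries with law $F_{r\epsilon_n}$, and take the three matrices
independent. Put
\[
\beta(r)=\E\Psi\{m(A_r)Y_r\},\qquad\text{so that}\qquad
\beta(0)=\E_{G_n}\Psi,\quad\beta(1)=\E_{P_n^*}\Psi .
\]
For a fixed symmetric $B$, define
\[
\Xi=\sqrt v\,m(B)^{-1}m'(B)[H_r],\qquad c_{ij,kl}=\E\Xi_{ij}\Xi_{kl},\qquad
D=\tfrac v2m(B)^{-1}\E m''(B)[H_r,H_r].
\]
By (\ref{eq:der}), $\beta$ is continuously differentiable. Gaussian
integration by parts and the chain rule show that $-\beta'(r)$ is the
expectation, at $B=A_r$ and $y=Y_r$, of the operator
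\[
\sum_{t}\sum_{i,j}D_{ij}y_{jt}\partial_{it}
+\frac12\sum_{s,t}\sum_{i,j,k,l}c_{ij,kl}\,y_{js}y_{lt}\partial_{is}\partial_{kt}
-\epsilon_n\sum_{i,t}(\partial_{it}^2-y_{it}\partial_{it})
\]
applied to $y\mapsto\Psi\{m(B)y\}$. This function has compact support, so for
$r>0$ we may integrate by parts in $y$. Write $\epsilon=r\epsilon_n$, and let
$\rho$ be the density of one column of $Y_r$. Put
\[
\xi_{ij,t}=\psi_\epsilon(y_{it})y_{jt}-1\{i=j\},\qquad
\zeta_{ijkl}=\rho^{-1}\partial_i\partial_k(y_jy_l\rho).
\]
Then $-\beta'(r)=\E[\Psi\{m(A_r)Y_r\}\Lambda_r]$, where
\begin{equation}\label{eq:Lambda}
\Lambda_r=\sum_t\langle D,\xi_t\rangle
+\frac12\sum_{s\ne t}\langle\xi_s,c\,\xi_t\rangle
+\frac12\sum_t\sum_{i,j,k,l}c_{ij,kl}\zeta_{ijkl}(y_t)
-\epsilon_n\sum_{i,t}(e_{20}+e_{11})(y_{it}).
\end{equation}

Let $c^0$ and $D^0$ be the coefficients at $B=0$. The nonzero entries of $c^0$
are $c^0_{ij,ij}=c^0_{ij,ji}=v/4$ for $i\ne j$ and $c^0_{ii,ii}=vr$. Also
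$D^0=-v(p-1+4r)I_p/8$. Put $\tilde c=c-c^0$, $\tilde D=D-D^0$ and
$\varrho=\|B\|_\op+\|B\|_\op^2$. We regard $c$ as a $p^2\times p^2$ matrix. The
covariance operator of $H_r$ has norm at most $4$, and
$\E\|H_r\|_\op^2\le Cp$. Hence (\ref{eq:der2}) gives
$\|\tilde c\|_\op\le Cv\varrho$ and $\|\tilde D\|_\op\le Cpv\varrho$, and so
\begin{equation}\label{eq:coef}
\|\tilde c\|_\Fr\le Cn^{-1}\varrho,\qquad
\|\tilde D\|_\Fr\le Cn^{-1/2}\varrho .
\end{equation}
The first line of (\ref{eq:der2}) also gives
$c_{ii,ii}\le Cv(r+\|B\|_\op^2)$. At $B=A_r$ we have
$\E\|B\|_\op^2\le C/n$ and $\E\varrho\le Cn^{-1/2}$.

\emph{Step 3: reduction of $\Lambda_r$.}
Here $b^2\asymp r/n$, uniformly in $r$. By Lemma~\ref{l:smooth} there is
$\delta_n\to0$ such that, with $h=\delta_n\sqrt{n/r}$ and for all $r\in(0,1]$,
\[
1+\|e_{20}\|_2+\|e_{11}\|_2^2+\|e_{12}\|_2+\|e_{22}\|_1\le h,\qquad
\|e_{21}\|_2\le h^{3/2},\qquad\|e_{22}\|_2\le h^2 .
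\]
The norms of $e_{10},e_{01},e_{02}$ are bounded. Every $e_{\mu\nu}$ other than
$e_{00}$ and $e_{02}=x^2$ has mean zero.

We repeatedly use the following fact. Products of centered functions over
different sets of coordinates are orthogonal, and each set below arises from a
bounded number of index tuples. Thus a linear combination of such products has
$L^2$ norm at most $C$ times the Euclidean norm of the coefficients times the
largest norm of a product. The following bounds are conditional on $B$.

(a) \emph{The first two sums, with $\tilde D$ and $\tilde c$.} The vectors
$\xi_t$ are independent and centered, and their covariance matrix has operator
norm at most $Ch$. The $L^2$ norm of these terms is at most
$C\sqrt{nh}\|\tilde D\|_\Fr+Cnh\|\tilde c\|_\Fr\le C\varrho h$.

(b) \emph{The third sum, with $\tilde c$ and indices not all equal.} The
function $\zeta_{ijkl}$ is a product of one factor $e_{\mu\nu}$ for each
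distinct index, where $\mu$ and $\nu$ are its multiplicities in $(i,k)$ and
$(j,l)$. Replacing a factor $x^2$ by $x^2-1$ gives a product
$\bar\zeta_{ijkl}$ of centered functions, and
\[
\zeta_{ijkl}=\bar\zeta_{ijkl}+1\{j=l\notin\{i,k\}\}\,\rho^{-1}\partial_i\partial_k\rho .
\]
The factor $e_{22}$ does not occur, so $\|\bar\zeta_{ijkl}\|_2\le Ch^{3/2}$.
The function $\rho^{-1}\partial_i\partial_k\rho$ is a product of centered
functions with norm at most $Ch$. Its coefficients
$\sum_{j\notin\{i,k\}}\tilde c_{ij,kj}$ have Euclidean norm at most
$\sqrt p\|\tilde c\|_\Fr$. The $L^2$ norm of the sum is therefore at most
\[
C\sqrt n\,(h^{3/2}+\sqrt p\,h)\|\tilde c\|_\Fr\le C\varrho(n^{-1/2}h^{3/2}+h).
\]

(c) \emph{The third sum, with $c$ and all indices equal.} This is
$\frac12\sum_{i,t}c_{ii,ii}e_{22}(y_{it})$. Split $c_{ii,ii}$ into a part
bounded by $Cvr$ and a part bounded by $Cv\|B\|_\op^2$. Use $\|e_{22}\|_2$ for
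the first and $\|e_{22}\|_1$ for the second. The $L^1$ norm is at most
\[
Cvr\sqrt{np}\,h^2+Cv\|B\|_\op^2np\,h\le C(\delta_n^2+\|B\|_\op^2h).
\]

(d) \emph{The remaining terms.} With $c^0$, the second sum in
(\ref{eq:Lambda}) equals
\[
R_{n,r}+\frac{vr}2\sum_i\sum_{s\ne t}e_{11}(y_{is})e_{11}(y_{it}),\qquad
R_{n,r}=\frac{\omega^2\gamma_n}4S_n(\psi_\epsilon,\id;y).
\]
The extra term has $L^2$ norm at most $Cvn\sqrt p\,h\le Cn^{-1/2}h$. With
$c^0$, the rest of the third sum is
\[
\frac v8\sum_t\sum_{i\ne j}\{e_{20}(y_{it})y_{jt}^2+e_{11}(y_{it})e_{11}(y_{jt})\}.
\]
This differs from $\frac v8(p-1)\sum_{i,t}e_{20}(y_{it})$ by at most
$Cv\sqrt n\,ph\le Cn^{-1/2}h$ in $L^2$. With $D^0$, the first sum is
$\frac v8(p-1+4r)\sum_{i,t}e_{11}(y_{it})$. Since $\epsilon_n=pv/8$, these two
one-entry sums cancel the last term of (\ref{eq:Lambda}), up to an $L^2$ error
of at most $Cv\sqrt{np}\,h$.

Adding (a)--(d) and averaging over $B=A_r$ gives
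\begin{equation}\label{eq:err}
\E|\Lambda_r-R_{n,r}|\le C(\delta_nr^{-1/2}+n^{-1/4}r^{-3/4}),
\end{equation}
whose integral over $(0,1]$ tends to zero.

\emph{Step 4: the differential inequality.}
Couple $Y_r$ to $Z$ through (\ref{eq:OU}). By Lemmas \ref{l:smooth}(a) and
\ref{l:null}(a), $R_{n,r}$ differs from
$\frac14\omega^2\gamma_nS_n(\psi,\id;Z)$ by $o(1)$ in $L^2$, uniformly in $r$.
The latter statistic converges in law to $N(0,\sigma^2)$ and has bounded second
moments. Hence $\E(R_{n,r}-z)^+=\E(\sigma N-z)^++o(1)$, uniformly in $r$ and
$z$. For every $z$,
\[
\E[\Psi\{m(A_r)Y_r\}R_{n,r}]\le z\beta(r)+\E(R_{n,r}-z)^+ .
\]
Let $\iota=\Phi'\circ\Phi^{-1}$, a concave function that vanishes at $0$ and
$1$. Since $\inf_z\{z\beta+\E(\sigma N-z)^+\}=\sigma\iota(\beta)$, we conclude
from (\ref{eq:err}) that
\[
-\beta'(r)\le\sigma\iota\{\beta(r)\}+\eta_n(r),\qquad
\eta_n\ge0,\quad\int_0^1\eta_n\to0 .
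\]
Fix $\theta\in(0,1/2)$. By concavity,
$\beta_\theta=\theta+(1-2\theta)\beta$ satisfies the same inequality, and
$\iota(\beta_\theta)\ge\iota(\theta)$. Dividing by $\iota(\beta_\theta)$ and
integrating gives
\[
\Phi^{-1}\{\beta_\theta(0)\}\le\Phi^{-1}\{\beta_\theta(1)\}+\sigma
+\iota(\theta)^{-1}\int_0^1\eta_n .
\]
The map $a\mapsto\Phi\{\Phi^{-1}(a)+\sigma\}$ is uniformly continuous on
$[0,1]$. Let $n\to\infty$ and then $\theta\downarrow0$.\qed

\section{The score statistic under dense mixing}

Write $\tO(a_n)$ for a quantity bounded by $Ca_n(\log n)^C$, uniformly in all
indices and in $M\in\mathcal M_n$. Call a function, possibly depending on $n$,
\emph{regular} if it and its first three derivatives are uniformly $\tO(1)$.
Call a pair $\phi$ \emph{admissible} if both functions are regular and
$\E_F\phi_l=\tO(n^{-2/3})$. Put $\phi_l^0=\phi_l-\E_F\phi_l$ and
\[
\kappa(\phi)=\E_F\phi_1'\;\E_Fx\phi_2+\E_F\phi_2'\;\E_Fx\phi_1 .
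\]

\begin{lemma}\label{l:alt}
For $M\in\mathcal M_n$, $\Sigma=MM^\top$ and admissible $\phi$:
\begin{enumerate}
\item[(a)] $\E\big|S_n(\phi;MZ)-S_n(\phi^0;Z)-\frac n{4p}\kappa(\phi)^2\|\Sigma-I_p\|_\Fr^2\big|=\tO(n^{-1/4})$;
\item[(b)] $\E\big|S_n\{\phi;(MZ)^\pi\}-S_n(\phi^0;Z^\pi)\big|=\tO(n^{-1/6})$.
\end{enumerate}
Part (a) also holds for $\phi=(\id,\id)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Taylor formula.}
Let $z$ be a column of $Z$, and put $x=Mz$, $\Delta=M-I_p$ and
$R=\Delta\Delta^\top$. The entries of $\Delta$ and $R$ are $\tO(n^{-1})$. For a
set $T$ of at most four coordinates,
\[
x_T-z_T=\Delta_{TT}z_T+\Delta_{TT^c}z_{T^c}.
\]
The two terms have $L^4$ norms $\tO(n^{-1})$ and $\tO(n^{-1/2})$. The second is
centered and independent of $z_T$, with covariance $R_{TT}+\tO(n^{-2})$.

Let $g(z_T,x_T)$ be a product of at most four regular functions, each of one
coordinate of $z_T$ or $x_T$. Let $\partial_i$ denote the derivative in $x_i$.
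Taylor's theorem at $x_T=z_T$ gives
\begin{equation}\label{eq:taylor}
\E g(z_T,x_T)=\E g+\sum_{i,j\in T}\Delta_{ij}\E(z_j\partial_ig)
+\frac12\sum_{i,j\in T}R_{ij}\E(\partial_i\partial_jg)+\tO(n^{-3/2}),
\end{equation}
where the right side is evaluated at $(z_T,z_T)$. The formula also holds if all
factors are $\id$. In that case $g$ is a polynomial of degree at most four,
and H\"older's inequality bounds the remainder in the same way.

\emph{Step 2: means and covariances.}
Let $k^0$ be the kernel of $\phi^0$. Define the vectors
$\mathbf k=\{k(x_i,x_j)\}_{i<j}$ and $\mathbf k^0=\{k^0(z_i,z_j)\}_{i<j}$, and
let $\mu=\E\mathbf k$. By (\ref{eq:taylor}),
\[
\mu_{ij}=\kappa(\Delta_{ij}+\Delta_{ji})+2(\E_F\phi_1')(\E_F\phi_2')R_{ij}+\tO(n^{-4/3}).
\]
We have $\Sigma-I_p=\Delta+\Delta^\top+R$ and
$\|R\|_\Fr\le\|\Delta\|_\op\|\Delta\|_\Fr=\tO(n^{-1/4})$. The diagonal of
$\Sigma-I_p$ has norm $\tO(n^{-1/2})$. Hence
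\begin{equation}\label{eq:mu}
\|\mu\|^2=\tfrac12\kappa^2\|\Sigma-I_p\|_\Fr^2+\tO(n^{-1/4})=\tO(1).
\end{equation}

Let $\mathcal C_0$, $\mathcal C_1$ and $\mathcal C_2$ be the covariance
matrices of $(\mathbf k^0,\mathbf k^0)$, $(\mathbf k,\mathbf k^0)$ and
$(\mathbf k,\mathbf k)$. Then $\mathcal C_0$ is $2V(\phi^0)$ times the
identity. Consider an entry of $\mathcal C_1-\mathcal C_0$ or
$\mathcal C_2-\mathcal C_0$, and let $T$ be the union of its two index pairs.
Products of means are $\tO(n^{-2})$. There are three cases.
\begin{itemize}
\item If $|T|=2$, the entry is $\tO(n^{-1/2})$, because
$\|\phi_l(x_i)-\phi_l^0(z_i)\|_4=\tO(n^{-1/2})$.
\item If $|T|=3$, two coordinates occur only once. The leading term of
(\ref{eq:taylor}) is then $\tO(n^{-4/3})$, and the entry is $\tO(n^{-1})$.
\item If $|T|=4$, each explicit term of (\ref{eq:taylor}) leaves at least two
factors untouched, and each such factor has mean $\tO(n^{-2/3})$. The entry is
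$\tO(n^{-3/2})$.
\end{itemize}
There are $O(p^{|T|})$ entries of each type. Therefore
$\|\mathcal C_a-\mathcal C_0\|_\Fr=\tO(n^{1/2})$ for $a=1,2$.

\emph{Step 3: proof of (a).}
With $\bar{\mathbf k}_t=\mathbf k_t-\mu$ for column $t$, the difference
$S_n(\phi;MZ)-S_n(\phi^0;Z)$ equals
\[
\frac{n-1}{2p}\|\mu\|^2+\frac{n-1}{np}\sum_t\langle\mu,\bar{\mathbf k}_t\rangle
+\frac1{np}\sum_{s<t}\big(\langle\bar{\mathbf k}_s,\bar{\mathbf k}_t\rangle
-\langle\mathbf k_s^0,\mathbf k_t^0\rangle\big).
\]
The first term is given by (\ref{eq:mu}). The second is centered, with variance
at most $np^{-2}\|\mu\|^2\|\mathcal C_2\|_\op=\tO(n^{-1/2})$. The summands of
the third are centered and orthogonal, with second moment
\[
\|\mathcal C_2\|_\Fr^2-2\|\mathcal C_1\|_\Fr^2+\|\mathcal C_0\|_\Fr^2=\tO(n^{3/2}).
\]
So its variance is also $\tO(n^{-1/2})$.

\emph{Step 4: proof of (b).}
Put $X=MZ$. Let $w$ and $w^0$ be the functions (\ref{eq:w}) for $k$ and $k^0$,
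and put $d_{ij}=w(X_i^\pi,X_j^\pi)-w^0(Z_i^\pi,Z_j^\pi)$. We must bound
$(np)^{-1}\sum_{i<j}d_{ij}$. Given $Z$, the variable $d_{ij}$ depends only on
$\pi_j\pi_i^{-1}$. These permutations are pairwise independent, so the $d_{ij}$
are conditionally uncorrelated.

We first bound $\|d_{ij}\|_2$, conditionally on $\pi$. Let $k_s$ and $k_s^0$ be
the kernels at position $s$ of the permuted rows. Then
$\|k_s-k_s^0\|_4=\tO(n^{-1/2})$ and $\E k_s^0=0$. By (\ref{eq:taylor}),
$\E k_s=\tO(n^{-1})$, whether or not its two entries come from the same column.
Each position shares an original column with at most two others. The positions
thus split into three classes, each with independent summands. Rosenthal's
inequality gives
\[
\Big\|\sum_s(k_s-k_s^0)\Big\|_4=\tO(1),\qquad
\Big\|\sum_sk_s^0\Big\|_4=\tO(n^{1/2}).
\]
Also $\|\sum_s\{k_s^2-(k_s^0)^2\}\|_2=\tO(n^{1/2})$. By (\ref{eq:w}),
$\|d_{ij}\|_2=\tO(n^{1/2})$. The expected conditional variance of
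$(np)^{-1}\sum_{i<j}d_{ij}$ is therefore $\tO(n^{-1})$.

For the conditional mean, note that
\[
\E\{w(X_i^\pi,X_j^\pi)\mid Z\}=\binom n2\sum_{a,c=1}^2u_i^{a,c}u_j^{3-a,3-c},
\qquad
u_i^{a,c}=\frac{\sum_{s\ne t}\phi_a(X_{is})\phi_c(X_{it})}{n(n-1)} .
\]
The analogue $u_i^{a,c,0}$, formed from $\phi^0$ and $Z$, has $L^2$ norm
$\tO(n^{-1})$. The i.i.d.\ variables $\phi_a(X_{is})-\phi_a^0(Z_{is})$ have mean
$\tO(n^{-2/3})$ and $L^4$ norm $\tO(n^{-1/2})$. Their sum over $s$ thus has
$L^4$ norm $\tO(n^{1/3})$. Writing the numerator of $u_i^{a,c}$ as a product of
two sums minus its diagonal, we get
$\|u_i^{a,c}-u_i^{a,c,0}\|_2=\tO(n^{-7/6})$. Hence
$\E|\E(d_{ij}\mid Z)|=\tO(n^{-1/6})$, and (b) follows.
\end{proof}

\section{Proofs of Theorems \ref{t:known}--\ref{t:adapt} and Corollary \ref{c:minimax}}

With probability tending to one, $\|A\|_\op\le Cn^{-1/2}$ and
$\max_{i,j}|A_{ij}|\le Cn^{-1}\sqrt{\log n}$. On this event
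\begin{equation}\label{eq:lin}
\|m(A)-I_p+A/2\|_\op\le C/n .
\end{equation}
Moreover $\Sigma-I_p=-A+A^3\Sigma$, and $\|A\|_\Fr\to\omega\gamma$ in
probability. Therefore
\begin{equation}\label{eq:bulk}
\mathbb P\{m(A)\in\mathcal M_n\}\to1,\qquad
\|\Sigma-I_p\|_\Fr\to\omega\gamma\quad\text{in probability.}
\end{equation}

\subsection{Proof of Theorem \ref{t:smooth}}

Choose smooth pairs converging to $(\psi,\id)$ in $L^2(F)$, slowly enough that
they and their first three derivatives are bounded by $\log n$. For a sequence
$\epsilon=O(1/n)$, let $\phi^\epsilon$ be this pair centered under
$F_\epsilon$. Since $\partial_\epsilon\E_{F_\epsilon}\phi=\E_{F_\epsilon}L\phi$,
its means under $F$ are $\tO(n^{-1})$. So $\phi^\epsilon$ is admissible. The
identity $\E_F\phi'=\E_F\psi\phi$ shows that $\kappa(\phi^\epsilon)\to1+J$.

Under the coupling (\ref{eq:OU}), Lemmas \ref{l:smooth}(a) and \ref{l:null}
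give
\begin{equation}\label{eq:equiv}
S_n(\phi^\epsilon;Y)=S_n(\psi_\epsilon,\id;Y)+o_P(1)
=S_n(\psi,\id;Z)+o_P(1)\Rightarrow N\{0,(1+J)^2\}.
\end{equation}
Put $T_n=S_n(\phi^{\epsilon_n};X)/(1+J)$. Under $P_n^*$ we have
$T_n\Rightarrow N(0,1)$ and $\omega^2U_n^*=\sigma T_n+o_P(1)$. Under $G_n$,
(\ref{eq:bulk}) and Lemmas \ref{l:alt}(a) and \ref{l:null} give
$T_n\Rightarrow N(\sigma,1)$.

Let $g^*=dG_n/dP_n^*$, which exists because $F$ has a density and
$f_{\epsilon_n}>0$. Fix $z$ and put $k_z=e^{\sigma z-\sigma^2/2}$. The
Neyman--Pearson lemma for a normal shift says that
\[
\sup_a\big[\Phi\{\Phi^{-1}(a)+\sigma\}-k_za\big]=\Phi(\sigma-z)-k_z\Phi(-z).
\]
Applying Proposition~\ref{p:upper} to $1\{g^*>k_z\}$ therefore gives
\[
\E_{P_n^*}(g^*-k_z)^+\le\Phi(\sigma-z)-k_z\Phi(-z)+o(1)
=\E_{P_n^*}[(g^*-k_z)1\{T_n>z\}]+o(1).
\]
Equivalently,
\[
\E_{P_n^*}\big[(g^*-k_z)^+1\{T_n\le z\}+(k_z-g^*)^+1\{T_n>z\}\big]\to0 .
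\]
Take a finite grid $z_1<\cdots<z_R$ and $\delta>0$. With probability tending to
one, $z_j<T_n\le z_{j+1}$ implies $k_{z_j}-\delta\le g^*\le k_{z_{j+1}}+\delta$.
Since $T_n$ is tight, refining the grid yields
$g^*=e^{\sigma T_n-\sigma^2/2}+o_P(1)$. This proves the expansion. The limit is
positive and has mean one, so Le Cam's first lemma gives mutual
contiguity.\qed

\subsection{Proof of Theorem \ref{t:adapt} and Corollary \ref{c:minimax}}

In (i), the law of $X$ is invariant under row-wise permutations of $\bar X$, and
these leave $\hat\phi$ unchanged. So the permutation $p$-value is valid.

For (ii), fix any sequence $M\in\mathcal M_n(\delta)$. For a regular function
$\phi$, (\ref{eq:taylor}) gives $\E\phi(x_i)=\E_F\phi+\tO(n^{-1})$, and the
covariance of $\phi(x_i)$ and $\phi(x_j)$ is $\tO(n^{-1})$ for $i\ne j$. Hence
$\E(\hat\E\phi-\E_F\phi)^2=\tO(n^{-3/2})$. Apply this to $\chi_l$, $\chi_l'$,
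$\chi_l\chi_{l'}$ and $d\sin(\cdot/d)$, for $l,l'\le d$. With probability
tending to one, all these errors are at most $n^{-0.7}$. We condition on a
sequence of training samples with this property. The remaining columns are
independent of them. Lemmas \ref{l:null} and \ref{l:alt} apply unchanged to
$n-n_0$ columns, and we abbreviate $S=S_{n-n_0}$ and write $\bar Z$ for the
corresponding part of $Z$.

Comparing $\hat a$ with zero gives $\|\hat a\|\le2d^{3/2}$. Thus $\hat\phi$ is
admissible. Put $Q(\phi)=\E_F(2\phi'-\phi^2)$. Centering does not decrease $Q$.
So for each fixed finitely supported $a$,
\[
Q(\hat\phi_1^0)\ge Q(\chi_{\hat a})\ge Q(\chi_a)-\|a\|^2/d-o(1).
\]
Any $\phi\in C_c^\infty$, together with its derivative, is a bounded pointwise
limit of functions $\chi_a$. To see this, extend $\phi$ with period $2\pi j$
for a large integer $j$ and truncate the Fourier series. It follows that
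$\liminf Q(\hat\phi_1^0)\ge J$. Also $\hat\phi_2^0\to\id$ in $L^2(F)$ and
$\E_F\hat\phi_2'\to1$.

\emph{The case $J<\infty$.}
Here $Q(\phi)=J-\|\phi-\psi\|_{L^2(F)}^2$. So $\hat\phi_1^0\to\psi$ in
$L^2(F)$ and $\kappa(\hat\phi)\to1+J$. Lemmas \ref{l:alt} and \ref{l:null}(a)
give
\begin{align*}
S(\hat\phi;\bar X)&=S(\psi,\id;\bar Z)
+\{1+o(1)\}\frac{(1+J)^2\|\Sigma-I_p\|_\Fr^2}{4\gamma}+o_P(1),\\
S(\hat\phi;\bar X^\pi)&=S(\psi,\id;\bar Z^\pi)+o_P(1).
\end{align*}
For independent $\pi$ and $\pi'$, the pair $(\bar Z^\pi,\bar Z^{\pi'})$ has the
law of $(\bar Z,\bar Z^\pi)$. By Lemma~\ref{l:null}(b), two independently
permuted statistics therefore converge to independent $N\{0,(1+J)^2\}$
variables. As in \citet{Hoef}, the permutation distribution function at any
$u$ then has mean tending to $\Phi\{u/(1+J)\}$ and variance tending to zero.
The critical value converges in probability to $(1+J)z_{1-\alpha}$. Hence the
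power is $\beta_F(\|\Sigma-I_p\|_\Fr)+o(1)$.

\emph{The case $J=\infty$.}
Now $Q(\hat\phi_1^0)\to\infty$. Hence $t_n=\E_F\hat\phi_1'\to\infty$, and
eventually $\E_F(\hat\phi_1^0)^2\le2t_n$. It follows that
$\kappa(\hat\phi)/t_n\to1$ and $V(\hat\phi^0)=O(t_n)$. By Lemmas \ref{l:alt}
and \ref{l:null}(a),
\[
S(\hat\phi;\bar X)\ge\{1+o(1)\}\frac{t_n^2\delta^2}{4\gamma}-O_P(t_n),\qquad
S(\hat\phi;\bar X^\pi)=O_P(t_n).
\]
The permutation $p$-value has mean tending to zero, so the power tends to one.
This proves (ii).

The equality in (iii) follows from (ii) and (\ref{eq:bulk}). The inequality is
trivial if $J=\infty$. Otherwise it follows from Proposition~\ref{p:upper},
because (\ref{eq:level}) implies $\limsup\E_{P_n^*}\Psi_n\le\alpha$.

For the corollary, take $\omega\gamma>\delta$. By (\ref{eq:bulk}),
$m(A)\in\mathcal M_n(\delta)$ with probability tending to one. So the infimum
of the power is at most $\E_{G_n}\Psi_n+o(1)$. Apply (iii) and let
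$\omega\gamma\downarrow\delta$. The matching lower bound for $\Psi_n^*$ follows
from (ii).\qed

\subsection{Proof of Theorem \ref{t:known}}

(i) Fix $\theta\ge0$ and let $\epsilon=\theta\gamma_n/(8n)$.
Lemma~\ref{l:smooth}(c) is one-sided differentiability in quadratic mean. The
standard expansion for i.i.d.\ observations
\citep[Theorem~7.2 and Lemma~25.14]{vdV}, applied to the $np$ entries, gives
\begin{equation}\label{eq:lan}
\log\frac{dP_n^{F_\epsilon}}{dP_n^F}=\theta W_n-\frac{\theta^2\tau_W^2}2+o_P(1),
\qquad W_n\Rightarrow N(0,\tau_W^2),
\end{equation}
under $P_n^F$. The two product laws are thus mutually contiguous.

Lemma~\ref{l:alt}(a) with $M=I_p$ and Lemma~\ref{l:null}(a) show that
$\frac14\gamma_nS_n(\phi^\epsilon;X)=U_n+o_P(1)$ under $P_n^F$. By contiguity
the same holds under $P_n^{F_\epsilon}$. By (\ref{eq:equiv}), $U_n$ therefore
has the limit $N(0,\tau_U^2)$ under both laws. Le Cam's third lemma shows that
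every subsequential null limit $(U,W)$ of $(U_n,W_n)$ satisfies
\[
\E\exp(iuU+\theta W-\theta^2\tau_W^2/2)=\E\exp(iuU)
\qquad(u\in\mathbb R,\ \theta\ge0).
\]
Analytic continuation in $\theta$ shows that $U$ and $W$ are independent.

Now take $\theta=\omega^2$, so that $\epsilon=\epsilon_n$. By
(\ref{eq:equiv}) and contiguity, $U_n^*=U_n+o_P(1)$, and the expansion of
Theorem~\ref{t:smooth} holds under $P_n^F$. Adding it to (\ref{eq:lan}) gives
the stated expansion, since $\sigma=\omega^2\tau_U$. Le Cam's first and third
lemmas give contiguity and the limiting power. The limit of $\log g_n(\omega)$
has a continuous, strictly increasing distribution function, so the
Neyman--Pearson critical values converge. The two tests therefore disagree with
probability tending to zero under $P_n^F$, and by contiguity under $G_n$.

(ii) If $J=\infty$, Theorem~\ref{t:adapt} gives tests of arbitrarily small level
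with power tending to one. Suppose that $J<\infty$ and $K=\infty$. Choose
$\phi\in C_c^\infty$ with $a=\E_FL\phi$ arbitrarily large and
$\E_F\phi^2\le2a$. The statistic
$(np)^{-1/2}\sum_{i,t}\{\phi(X_{it})-\E_F\phi\}$ has mean zero under $P_n^F$.
Under $P_n^*$ its mean tends to $\omega^2\gamma^{3/2}a/8$. Its limiting variance
is at most $2a$ under both laws. By Chebyshev's inequality, a threshold test has
limiting error probabilities $O(1/a)$. Hence there are events $E_n$ with
$P_n^F(E_n)\to0$ and $P_n^*(E_n)\to1$. By Theorem~\ref{t:smooth},
$G_n(E_n)\to1$.

(iii) For $\phi=(\id,\id)$ we have $\kappa=V=2$. Lemmas \ref{l:null}(b) and
\ref{l:alt}(a), with (\ref{eq:bulk}), give
$T_n^{\mathrm{Fr}}\Rightarrow N(0,1)$ under $P_n^F$ and
$T_n^{\mathrm{Fr}}\Rightarrow N(\omega^2\gamma/2,1)$ under $G_n$. If $F$ is
Gaussian, then $\tau=\gamma/2$. Otherwise $J>1$, so either $\tau>\gamma/2$ or
(ii) applies.\qed

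\section{Proof of Proposition \ref{p:sharp}}

Choose $a\in(\max\{r,3\},4)$, then $\theta\in(0,2/a-1/2)$, and then $q>1$ with
$(1/2-\theta)(1+q)<1$. Let $F$ be the standardized version of the density
proportional to $x^q(1+x)^{-1-a-q}$ on $(0,\infty)$. Its upper tail is of order
$x^{-a}$. At its left endpoint $x_0$, the mass of $[x_0,x_0+u]$ is of order
$u^{1+q}$. It has a finite $r$th moment, and $J<\infty$ because $q>1$.

The test rejects if the smallest entry of $X$ shares a column with one of the
$\lceil\sqrt n\rceil$ largest entries, with ties broken at random. For i.i.d.\
entries its size is at most $\lceil\sqrt n\rceil/n$.

Put $u_n=n^{-1/2+\theta}$, and let $Z_t$ be column $t$ of $Z$. Given $Z$, the
vector $AZ_t$ has the law of $(\omega/n)(\|Z_t\|N_i+Z_{it}N_0)_{i\le p}$ for
independent standard normal $N_0,\ldots,N_p$. With probability tending to one,
(\ref{eq:lin}) and the following statements hold.
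\begin{enumerate}
\item[(a)] $n^{2/a}/\log n\le\max_t\|Z_t\|\le Cn$. This follows from the tail
of $F$ and the law of large numbers.
\item[(b)] $|X_{it}-Z_{it}|\le n^{-1}\|Z_t\|\log n$ for all $i,t$. This follows
from (\ref{eq:lin}) and a Gaussian union bound.
\item[(c)] At most $\sqrt n$ entries of $Z$ exceed $\sqrt n/2$, since their
expected number is $O(n^{2-a/2})$.
\item[(d)] Every column with no entry above $\sqrt n$ has
$\|Z_t\|^2\le2n\log n$. This follows from Markov's inequality, a union bound,
and $\E\exp(n^{-1}Z_0^21\{|Z_0|\le\sqrt n\})\le1+2/n$.
\item[(e)] For some $c>0$, every column has at least $n^c$ entries below
$x_0+u_n$. This is the Chernoff bound, since $pu_n^{1+q}$ grows as a power of
$n$.
\end{enumerate}

Let $t$ be the column of largest norm. By (a), $\|Z_t\|/(nu_n)\to\infty$. The
entries in (e) are bounded, so the number of them with
$(AZ_t)_i\ge\omega\|Z_t\|/(2n)$ tends to infinity in probability. By
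(\ref{eq:lin}), the vector $X_t-Z_t+AZ_t/2$ has norm at most $C\|Z_t\|/n$. Only
a bounded number of its coordinates can exceed $\omega\|Z_t\|/(8n)$. Thus, with
probability tending to one, some entry satisfies
\[
X_{it}\le x_0+u_n-\frac{\omega\|Z_t\|}{8n}<x_0-u_n .
\]
The smallest entry of $X$ has therefore moved by more than $u_n$. By (b), its
column $s$ has $\|Z_s\|>n^{1/2+\theta}/\log n$. By (d), this column of $Z$
contains an entry above $\sqrt n$. By (a) and (b), no entry moves by more than
$C\log n$. By (c), the corresponding entry of $X$ is then among the
$\lceil\sqrt n\rceil$ largest, and the test rejects.\qed

\end{document}
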